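# Asymptotic and stable converses to the Bakshi–Bhat theorem on unitary orthonormal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi and Bhat showed that an inclusion of finite-dimensional C\*-algebras with a unitary orthonormal Pimsner–Popa basis satisfies a spectral condition and a trace condition. They conjectured the converse and proved it when one of the algebras is abelian or simple. We prove the converse for arbitrary algebras once the index exceeds an explicit bound depending only on the proportions of the block sizes. We also show that the two conditions characterize exactly the inclusions $\mathcal B\subset\mathcal A$ for which some $\mathcal B\subset\mathcal A\otimes\mathbb M_k$ has such a basis, and we settle the conjecture for index at most 4. As an application, every finite depth subfactor with global index $D$ and integer index at least $16D^4$ has a unitary orthonormal basis.

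## 1. Introduction

Let
$$\mathcal B=\bigoplus_{j\in J}\mathbb M_{m_j}\ \subset\ \mathcal A=\bigoplus_{i\in I}\mathbb M_{n_i}$$
be a unital inclusion with inclusion matrix $A=(a_{ij})$, so that $n=Am$. Let $E:\mathcal A\to\mathcal B$ be a conditional expectation. A *unitary orthonormal basis* is a finite family of unitaries $W_t\in\mathcal A$ such that
$$E(W_t^*W_{t'})=\delta_{tt'}1,\qquad X=\sum_tW_tE(W_t^*X)\quad(X\in\mathcal A).$$

Bakshi and Bhat [1, Theorem A] proved that if such a basis exists, then the following hold.

* **(S)** $A^{\mathsf T}n=dm$ for a positive integer $d$.
* **(T)** $E$ preserves the trace $\tau(\oplus_i X_i)=(\dim\mathcal A)^{-1}\sum_i n_i\operatorname{Tr}X_i$.

The number $d=\|A\|^2$ is the size of the basis, and we call it the index. They conjectured that (S) and (T) are also sufficient.

### Previous results

Crann, Kribs and Pereira [7] proved sufficiency for $\mathcal B=\mathbb C$. Bakshi and Bhat [1, Theorems B and C] proved it when $\mathcal A$ or $\mathcal B$ is abelian or simple. They also list further examples, obtained from subgroups, crossed products, tensor products, direct sums, concatenation and the basic construction. Bakshi and Silambarasan [4] proved sufficiency for regular inclusions, with a basis in the normalizer, and record the general problem as open.

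For II$_1$ factors, Popa [10, §3.5] asked whether every irreducible subfactor of integer index has a unitary orthonormal basis. The same question for extremal subfactors, and in particular for depth two, is posed in [1, §8]. The answer is yes for:

* regular subfactors [3, 7];
* depth two subfactors with simple relative commutant [2];
* depth two subfactors with abelian relative commutant, under a superextremality hypothesis [1].

For general extremal subfactors of finite index greater than 4, Cáceres [6] recently obtained one self-adjoint unitary with zero expectation.

### New results

Put
$$\mu=m/\gcd(m),\qquad \nu=n/\gcd(n),\qquad \mu^*=\max_j\mu_j,\qquad \nu^*=\max_i\nu_i,$$
and write $|\cdot|$ for the Euclidean norm.

**Theorem 1.** *Assume (S) and (T). A unitary orthonormal basis exists in each of the following cases.*

* **(a)** *Every row and every column of $A$ contains an entry that is at least $4\mu^*\nu^*$.*
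* **(b)** *$\mu_j\mid a_{ij}$ for all $i,j$; or $\nu_i\mid a_{ij}$ for all $i,j$.*
* **(c)** *$d\le4$.*

Part (a) is the main result. It makes no arithmetic or structural assumption and does not restrict the other entries of $A$.

Part (b) contains the existence theorems B and C of [1], since for an abelian or simple algebra the corresponding vector $\mu$ or $\nu$ is $(1,\dots,1)$. It also covers, for example, the index 23 inclusion $\mathbb C\oplus\mathbb M_2\subset\mathbb M_3\oplus\mathbb M_5\oplus\mathbb M_9$ whose matrix has rows $(3,0),(1,2),(1,4)$.

**Corollary 2 (asymptotic converse).** *If $\|A\|\ge4|\mu|^2|\nu|^2$, then a unitary orthonormal basis exists if and only if (S) and (T) hold. Hence, for any given $\mu$ and $\nu$, the conjecture holds for all but finitely many inclusion matrices. In particular, for fixed $\mathcal B$ and $\mathcal A_0$, it holds for every unital embedding $\mathcal B\subset\mathcal A_0\otimes\mathbb M_k$ once $k$ is large.*

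**Corollary 3 (stable converse).** *For any $(\mathcal B\subset\mathcal A,E)$ consider the systems $\mathcal S_k=(\mathcal B\otimes1\subset\mathcal A\otimes\mathbb M_k,\ E\otimes\operatorname{tr}_k)$, where $\operatorname{tr}_k$ is the normalized trace. The following are equivalent.*

1. *$(\mathcal B\subset\mathcal A,E)$ satisfies (S) and (T).*
2. *$\mathcal S_k$ has a unitary orthonormal basis for some $k$.*
3. *$\mathcal S_k$ has one for every $k\ge4\mu^*\nu^*$.*
4. *$\mathcal S_k$ has one for $k=\operatorname{lcm}_j\mu_j$, a number depending only on $\mathcal B$.*

**Theorem 4.** *Let $N\subset M$ be a finite depth inclusion of II$_1$ factors with integer index $d$ and global index $D$. The following inclusions have unitary orthonormal bases for the trace-preserving expectation:*

1. *$N\subset M$, if $d\ge16D^4$;*
2. *$N\subset M\otimes\mathbb M_k$, for every $k\ge4D$;*
3. *$N\subset M_k$ in the Jones tower $N\subset M\subset M_1\subset\cdots$, whenever $d^{k+1}\ge16D^4$.*

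We do not prove the full conjecture. Any counterexample must have $5\le d<16|\mu|^4|\nu|^4$. Theorem 4 addresses the question in [1, §8] and leaves Popa's irreducible question open.

**Method.** Sections 2 and 3 reduce the problem to packing intervals around a circle in several layers. Laying intervals of frequencies end to end is the idea of [1, 7]. Here it must be done compatibly at both ends of every edge of the Bratteli diagram.

The obstacle is a phase jump in passing from one layer to the next. A jump inside an edge destroys orthogonality at the other end of that edge. We divide the jump into $q$ equal parts and put them on $q$ parallel edges. These edges are then distorted identically, and the distortion cancels at their other end. Reserving edges in advance for this purpose is in the spirit of the absorption method in combinatorics.

## 2. Biunitary arrays

Write $[k]=\{0,\dots,k-1\}$ and $\epsilon(t)=\exp(2\pi\sqrt{-1}\,t)$. Assume (S). Since $\mu$ and $\nu$ are primitive integer vectors, there are positive integers $\alpha,\beta$ with
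$$A\mu=\alpha\nu,\qquad A^{\mathsf T}\nu=\beta\mu,\qquad d=\alpha\beta. \tag{1}$$
Computing $\nu^{\mathsf T}A\mu$ in two ways gives
$$\alpha|\nu|^2=\beta|\mu|^2. \tag{2}$$

Let $\Gamma$ be the bipartite multigraph on $I\sqcup J$ with $a_{ij}$ edges between $i$ and $j$. The ends of an edge $e$ are denoted $i(e)$ and $j(e)$.

A *biunitary array* is a family of complex numbers
$$T_e(r,s;x,y),\qquad r\in[\alpha],\quad s\in[\beta],\quad x\in[\nu_{i(e)}],\quad y\in[\mu_{j(e)}],$$
indexed by the edges $e$, with the following properties.

* **(L)** For each $i$ and $s$, the vectors $(r,x)\mapsto T_e(r,s;x,y)$, indexed by the pairs $(e,y)$ with $i(e)=i$, are orthogonal and have squared norm $\alpha\nu_i$.
* **(R)** For each $j$ and $r$, the vectors $(s,y)\mapsto T_e(r,s;x,y)$, indexed by the pairs $(e,x)$ with $j(e)=j$, are orthogonal and have squared norm $\beta\mu_j$.

This is a form of Ocneanu's biunitarity condition for connections. The definition is symmetric under exchanging $(I,\nu,\alpha)$ with $(J,\mu,\beta)$.

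**Lemma 5.** *If (S) and (T) hold and a biunitary array exists, then a unitary orthonormal basis exists.*

*Proof.* The system is the tensor product of $(\mathbb M_g\subset\mathbb M_g,\mathrm{id})$, where $g=\gcd(m)$, with the system having the same matrix $A$ and dimension vector $\mu$. So we may assume $m=\mu$ and $n=\alpha\nu$.

Write $\mathbb C^{n_i}=\bigoplus_{i(e)=i}\mathbb C^{\mu_{j(e)}}$, with basis indexed by the pairs $(e,y)$. For $X\in\mathcal A$ let $X_{ee}$ be its diagonal block at $e$. Then
$$E(X)_j=\frac1{d\mu_j}\sum_{j(e)=j}n_{i(e)}X_{ee}. \tag{3}$$
Indeed, $\sum_{j(e)=j}n_{i(e)}=d\mu_j$, so the right side of (3) satisfies $\tau(E(X)Y)=\tau(XY)$ for all $Y\in\mathcal B$.

For each $i$, label the same basis of $\mathbb C^{n_i}$ a second time, arbitrarily, by the pairs $(r,x)\in[\alpha]\times[\nu_i]$. For $c\in[\alpha]$ and $s\in[\beta]$ define $W_{c,s}\in\mathcal A$ by
$$(W_{c,s})_i[(r,x),(e,y)]=n_i^{-1/2}\,\epsilon(cr/\alpha)\,T_e(r,s;x,y).$$
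By (L), $W_{c,s}$ is unitary. By (3) and (R),
$$\begin{aligned}
E(W_{c,s}^*W_{c',s'})_j[y,y']
&=\frac1{d\mu_j}\sum_r\epsilon\Big(\frac{(c'-c)r}{\alpha}\Big)\sum_{j(e)=j}\sum_x\overline{T_e(r,s;x,y)}\,T_e(r,s';x,y')\\
&=\frac{\alpha\,\delta_{cc'}\cdot\beta\mu_j\,\delta_{ss'}\delta_{yy'}}{d\mu_j}
=\delta_{cc'}\delta_{ss'}\delta_{yy'}.
\end{aligned}$$
Here we used that the matrix in (R) is square by (1), so it is $\sqrt{\beta\mu_j}$ times a unitary.

Thus the map $\mathcal B^d\to\mathcal A$, $(Y_{c,s})\mapsto\sum W_{c,s}Y_{c,s}$, has the left inverse $X\mapsto(E(W_{c,s}^*X))_{c,s}$. Since $\dim\mathcal A=n^{\mathsf T}Am=d\dim\mathcal B$, this is also a right inverse. ∎

## 3. Layouts

To treat both sides of $\Gamma$ together, put
$$w(i)=\nu_i,\quad \gamma(i)=\alpha\quad(i\in I),\qquad w(j)=\mu_j,\quad\gamma(j)=\beta\quad(j\in J).$$
We call $w(v)$ the *weight* of $v$. If $e$ joins $v$ to $u$, its *length at $v$* is $\ell_v(e)=w(u)$. Then (1) says
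$$\sum_{e\ni v}\ell_v(e)=\gamma(v)w(v). \tag{4}$$

A *track* is a map $p:[\ell]\to\mathbb Z_\gamma\times\mathbb Q/\mathbb Z$. The two coordinates of $p(y)$ are its *position* and its *phase*. A track is *straight* if $p(y)=p(0)+(y,0)$ for all $y$. Two tracks with the same domain and target are *translates* if their difference is constant.

A *layout* assigns a track
$$p_{v,e}:[\ell_v(e)]\to\mathbb Z_{\gamma(v)}\times\mathbb Q/\mathbb Z$$
to each vertex $v$ and each edge $e$ at $v$. So each edge has two tracks. Seen from $v$, the track at the other end is the *opposite track*.

A *cell* at $v$ is a pair $(e,y)$ with $e\ni v$ and $y\in[\ell_v(e)]$. Its position and phase are those of $p_{v,e}(y)$.

A layout is *admissible* if, whenever two distinct cells $(e,y)$ and $(e',y')$ at a vertex $v$ have the same position, both of the following hold.

* **(A1)** Their phases differ by a nonzero element of $\frac1{w(v)}\mathbb Z/\mathbb Z$.
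* **(A2)** Either the opposite tracks of $e$ and $e'$ are both straight, or they are translates and $y=y'$.

**Lemma 6.** *An admissible layout yields a biunitary array whose entries are roots of unity.*

*Proof.* Write $p_{i(e),e}(y)=(k_e(y),\theta_e(y))$ and $p_{j(e),e}(x)=(l_e(x),\eta_e(x))$. Set
$$T_e(r,s;x,y)=\epsilon\Big(\frac{r\,k_e(y)}\alpha+x\,\theta_e(y)+\frac{s\,l_e(x)}\beta+y\,\eta_e(x)\Big).$$
By symmetry it suffices to check (L). The norms are correct because all entries have modulus one.

Fix $i$ and $s$. The inner product of the vectors belonging to distinct cells $(e,y)$ and $(e',y')$ is
$$\sum_{r\in[\alpha]}\epsilon\Big(\frac{r(k_e(y)-k_{e'}(y'))}\alpha\Big)\cdot\sum_{x\in[\nu_i]}\epsilon\big(x(\theta_e(y)-\theta_{e'}(y'))\big)\,\rho(x),$$
where
$$\rho(x)=\epsilon\Big(\frac{s(l_e(x)-l_{e'}(x))}\beta+y\,\eta_e(x)-y'\eta_{e'}(x)\Big).$$
If the positions differ, the first sum vanishes. If they agree, either alternative in (A2) makes $\rho$ constant, and the second sum vanishes by (A1). ∎

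Consider $w(v)$ parallel edges at $v$, of common length $\ell$ there. We say they are *stacked at $v$* if their tracks at $v$ are
$$y\mapsto\big(k_0+y,\ t/w(v)\big),\qquad t\in[w(v)],$$
where the $\ell$ positions $k_0,\dots,k_0+\ell-1$ are distinct and are used by no other edge at $v$. These tracks are straight. At the positions of a stack, (A1) holds automatically, and (A2) holds provided the opposite tracks of the stacked edges are translates of one another.

### Proof of Theorem 1(b)

By Lemmas 5 and 6 we need an admissible layout. By symmetry, assume $\mu_j\mid a_{ij}$ for all $i,j$.

Divide the edges between $i$ and $j$ into sets of size $\mu_j$. At each $j$, stack these sets side by side. They use $\sum_i(a_{ij}/\mu_j)\nu_i=\beta$ positions, so they fit exactly.

At each $i$, lay the edges end to end on $[\alpha\nu_i]$, according to their lengths. Give the edge starting at $t_0$ the track
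$$y\mapsto\Big(t_0+y,\ \frac{t_0+y}{\alpha\nu_i}\Big).$$
Tracks of equal length are translates, so the layout is admissible at every $j$.

Two distinct cells at $i$ with the same position come from integers differing by $c\alpha$, where $0<|c|<\nu_i$. Their phases differ by $c/\nu_i$, and their opposite tracks are straight. So the layout is admissible at every $i$. ∎

## 4. The main construction

The following lemma is the construction at a single vertex.

**Lemma 7.** *Let $w\ge1$, $1\le q\le L$, $h\ge0$ and $\gamma_0\ge1$ be integers, and put $\gamma=\gamma_0+qh$. Consider a finite set of items with integer lengths between $1$ and $L$ and total length $w\gamma_0$. Suppose at least $wL$ items have length $q$. Let $F_0,\dots,F_{w-1}$ be disjoint sets, each consisting of $q$ items of length $q$.*

*Then each item, of length $\ell$ say, can be given a track $[\ell]\to\mathbb Z_\gamma\times\mathbb Q/\mathbb Z$ so that:*

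1. *distinct cells with the same position have phases differing by a nonzero element of $\frac1w\mathbb Z/\mathbb Z$;*
2. *the tracks within each $F_c$ are translates of one another, and all items outside $\bigcup_cF_c$ have straight tracks;*
3. *the unused positions form $q$ disjoint gaps, each consisting of $h$ consecutive positions.*

*Proof.* Comparing lengths gives $\gamma_0\ge Lq\ge q^2$.

*Step 1: ordering the items.* Form $w$ *runs*, each consisting of $L$ items of length $q$, and call the remaining items *fillers*. We lay all items end to end on $[w\gamma_0]$ so that, for each $c\in[w]$, run $c$ is contiguous and starts at a point $t_c$ with
$$c\gamma_0-L<t_c\le c\gamma_0. \tag{5}$$

Suppose runs $0,\dots,c-1$ have been laid. The length laid so far is at most $c\gamma_0$: it is $0$ if $c=0$, and it is $t_{c-1}+Lq$ otherwise. Append fillers as long as the length is at most $c\gamma_0-L$.

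A filler is available whenever one is needed, because $c$ runs together with all the fillers have length
$$w\gamma_0-(w-c)Lq\ge c\gamma_0.$$
Fillers have length at most $L$, so we stop at a point $t_c$ satisfying (5). Lay run $c$ there. After the last run, append the remaining fillers.

*Step 2: cuts.* Call the points of
$$K=\{c\gamma_0+kq:\ c\in[w],\ k\in[q]\}$$
*cuts*. For fixed $c$, the $q$ cuts $c\gamma_0+kq$ all lie in run $c$. Indeed, $t_c\le c\gamma_0$ and
$$t_c+Lq>c\gamma_0+L(q-1)\ge c\gamma_0+q(q-1).$$

These cuts are spaced $q$ apart, and the items of the run have length $q$. So they lie in $q$ different items, at the same offset $y_c\in[q]$ in each. Altogether $wq$ items contain exactly one cut each, and the other items contain none. After permuting the items of length $q$, we may assume that the items of run $c$ containing a cut are exactly those of $F_c$.

*Step 3: tracks.* For $t\in[w\gamma_0]$, let $\kappa(t)$ be the number of cuts that are at most $t$. Put
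$$\Phi(t)=\Big(t+h\kappa(t),\ \frac{\kappa(t)}{qw}\Big)\in\mathbb Z_\gamma\times\mathbb Q/\mathbb Z.$$
Give the item starting at $t$ the track $y\mapsto\Phi(t+y)$.

For $t\in[\gamma_0]$ and $c\in[w]$ we have $\kappa(t+c\gamma_0)=\kappa(t)+cq$. Since $\gamma=\gamma_0+qh$, it follows that
$$\Phi(t+c\gamma_0)=\Phi(t)+(0,c/w). \tag{6}$$
On $[\gamma_0]$, the integer $t+h\kappa(t)$ is strictly increasing with values in $[\gamma]$. It skips exactly $h$ values just before each of the $q$ cuts in $[\gamma_0]$, and no others. Together with (6), this proves statements 1 and 3.

On an item containing no cut, $\kappa$ is constant, so its track is straight. For an item of $F_c$ starting at $t$, the difference $\kappa(t+y)-\kappa(t)$ is $1$ if $0<y_c\le y$ and is $0$ otherwise. This is the same for all items of $F_c$, which proves statement 2. ∎

### Proof of Theorem 1(a)

By Lemmas 5 and 6 it suffices to construct an admissible layout. Put $P=\mu^*\nu^*$.

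*Reserves and bundles.* For each vertex $v$, choose a neighbour $f(v)$ joined to $v$ by at least $4P$ edges, and put $q(v)=w(f(v))$. Set aside $2P$ of these edges as the *reserve* of $v$. Each unordered pair of vertices is chosen at most twice, so the reserves can be taken pairwise disjoint.

Let $b(v)$ be the least multiple of $q(f(v))$ that is at least $w(v)$. The vertices $v$ and $f(f(v))$ lie on one side of $\Gamma$, and $f(v)$ lies on the other. Hence
$$b(v)q(v)<\big(w(v)+w(f(f(v)))\big)\,w(f(v))\le2P.$$
So we can choose, inside the reserve of $v$, $b(v)$ disjoint sets of $q(v)$ edges each. Call them the *bundles owned by $v$*. They will be stacked at $f(v)$.

*The tracks at a vertex.* Fix $v$, and write $w=w(v)$, $q=q(v)$ and $\gamma=\gamma(v)$. Let $L$ be the largest weight on the side opposite to $v$. Then $q\le L$ and $wL\le P$.

Call a bundle *incoming* if its owner $u$ satisfies $f(u)=v$. Such a bundle consists of $w$ parallel edges of length $w(u)$ at $v$. For each such $u$, the number $b(u)$ is a multiple of $q$. Therefore
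$$h=\sum_{u:\,f(u)=v}\frac{b(u)}q\,w(u)$$
is an integer, and the edges of the incoming bundles have total length $wqh$ at $v$.

Take all the other edges at $v$ as items. By (4) their total length is $w\gamma_0$, where $\gamma_0=\gamma-qh$. They include the reserve of $v$, which consists of $2P\ge wL$ edges of length $q$. In particular, $\gamma_0\ge1$.

Apply Lemma 7, taking for $F_0,\dots,F_{w-1}$ any $w$ of the $b(v)\ge w$ bundles owned by $v$. This defines the tracks of the items and leaves $q$ gaps of $h$ positions each. In each gap, stack side by side $b(u)/q$ of the bundles owned by $u$, for every $u$ with $f(u)=v$. They fill the gaps exactly. Now every edge at $v$ has a track.

*Admissibility.* Carry out this construction at every vertex. The resulting layout has two properties.

* **(i)** The track $p_{v,e}$ is straight unless $e$ belongs to a bundle owned by $v$.
* **(ii)** The tracks of a bundle at its owner are translates of one another. For the bundles $F_c$ this is Lemma 7, and for the others all the tracks are straight.

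Consider two distinct cells at $v$ with the same position. If that position lies in a gap, both cells belong to one stacked bundle. Then (A1) holds, and (A2) follows from (ii).

Otherwise both cells belong to items, and (A1) follows from Lemma 7. Neither edge lies in a bundle owned by its other end, since such a bundle would be incoming at $v$. By (i), both opposite tracks are straight, so (A2) holds. ∎

### Proof of Corollary 2

Necessity is [1, Theorem A]. Assume (S) and (T). By (1) and (2), $\alpha=\sqrt d\,|\mu|/|\nu|$. For each $i$,
$$\alpha\le\alpha\nu_i=\sum_ja_{ij}\mu_j\le|\mu|^2\max_ja_{ij}.$$
Hence
$$\max_ja_{ij}\ge\frac{\sqrt d}{|\mu||\nu|}\ge4|\mu||\nu|\ge4\mu^*\nu^*.$$
The same argument applies to columns, so Theorem 1(a) applies.

Only finitely many nonnegative integer matrices of a given size have norm below a given bound. Finally, for embeddings $\mathcal B\subset\mathcal A_0\otimes\mathbb M_k$, the vectors $\mu$ and $\nu$ do not depend on $k$, while $\|A\|\ge|n|/|m|\to\infty$. ∎

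### Proof of Corollary 3

The system $\mathcal S_k$ has inclusion matrix $kA$, dimension vectors $m$ and $kn$, and the same $\mu$ and $\nu$. The trace in its condition (T) is $\tau\otimes\operatorname{tr}_k$. So (T) holds for $\mathcal S_k$ if and only if it holds for $\mathcal S_1$.

Condition (S) for $\mathcal S_k$ says that $A^{\mathsf T}n=dm$ with $k^2d$ a positive integer. In that case $d$ is a rational eigenvalue of the integer matrix $A^{\mathsf T}A$, hence an integer. So (S) is also independent of $k$.

Now statement 2 implies statement 1 by [1, Theorem A]. Statement 1 implies statement 3 by Theorem 1(a), because $A$ has no zero row or column. It implies statement 4 by Theorem 1(b). Each of statements 3 and 4 implies statement 2. ∎

## 5. Index at most four

We prove Theorem 1(c). Each connected component of $\Gamma$ satisfies (S) and (T) with the same $d$, and bases of equal size can be summed directly. So assume $\Gamma$ is connected.

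A finite connected bipartite multigraph of norm at most 2 is a Dynkin diagram or an extended Dynkin diagram of type $A$, $D$ or $E$ [8, §1.4]. A Dynkin diagram with Coxeter number $h$ has norm $2\cos(\pi/h)$. Since $\|A\|^2=d$ is a positive integer, $\Gamma$ is one of
$$A_2,\ A_3,\ A_5,\ D_4,\ \tilde A_{2k-1},\ \tilde D_k,\ \tilde E_6,\ \tilde E_7,\ \tilde E_8.$$
On each side of $\Gamma$, the weights $w$ are proportional to the Perron–Frobenius eigenvector. For the first five types this eigenvector is constant on one side, so Theorem 1(b) applies.

**Type $\tilde D$.** The eigenvector is 1 at the four leaves and 2 elsewhere. If all the leaves lie on one side, Theorem 1(b) applies again.

Otherwise $w$ equals this eigenvector and $\alpha=\beta=2$. The edge lengths are $(2)$ at a leaf, and $(2,2)$ or $(2,1,1)$ at any other vertex. So the edges at $v$ split into $w(v)$ classes, each of total length 2. Lay class $c$ end to end on $\mathbb Z_2$ with constant phase $c/w(v)$. All tracks are straight and (A1) holds, so the layout is admissible.

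**Type $\tilde E$.** We construct a biunitary array directly. By McKay's correspondence [9], the vertices of $\Gamma$ are the irreducible representations of the binary tetrahedral, octahedral or icosahedral group $G\subset SU(2)$. The tensor product of each with $\mathbb C^2$ is the multiplicity-free sum of its neighbours.

The two sides of $\Gamma$ are distinguished by the action of $-1\in G$. Since the definition of an array is symmetric, we may assume that $-1$ acts as $1$ on $V_i$ for $i\in I$, and as $-1$ on $S_j$ for $j\in J$.

The group $G$ contains the quaternion group. It therefore contains an element $g$ with $g^2=-1$ that is conjugate in $G$ to $-g$. On $S_j$, the two eigenvalues $\pm\sqrt{-1}$ of $g$ thus have equal multiplicity. The trivial representation is among the $V_i$, and $\mathbb C^2$ is among the $S_j$. Hence
$$\nu_i=\dim V_i,\qquad\mu_j=\tfrac12\dim S_j,\qquad\alpha=1,\qquad\beta=4.$$

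Choose the following:

* an orthonormal basis $(v_x)$ of each $V_i$;
* an orthonormal basis $(\xi_{\sigma,y})_{\sigma=\pm1,\ y\in[\mu_j]}$ of each $S_j$, with $g\xi_{\sigma,y}=\sigma\sqrt{-1}\,\xi_{\sigma,y}$;
* an orthonormal basis $f_0,f_1$ of $\mathbb C^2$ with $gf_0=f_1$ and $gf_1=-f_0$;
* for each edge $e$ between $i$ and $j$, an isometric intertwiner $C_e:S_j\to V_i\otimes\mathbb C^2$.

Label $[\beta]$ by the four pairs $(\sigma,k)$ with $k\in\{0,1\}$, and set
$$T_e(0,(\sigma,k);x,y)=\sqrt{2\nu_i}\,\langle v_x\otimes f_k,\ C_e\xi_{\sigma,y}\rangle.$$

To check (L), fix $i$, $\sigma$ and $k$. The vectors $C_e\xi_{\sigma,y}$ are orthonormal and lie in one eigenspace of $g$ on $V_i\otimes\mathbb C^2$. An eigenvector $\zeta=\zeta_0\otimes f_0+\zeta_1\otimes f_1$ with eigenvalue $\lambda$ satisfies $\lambda\zeta_1=g\zeta_0$. So $\zeta\mapsto\sqrt2\,\zeta_k$ is an isometry on that eigenspace. This gives (L).

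To check (R), fix $j$. Define intertwiners $C_e':S_j\otimes\overline{\mathbb C^2}\to V_{i(e)}$ by $C_e'(\xi\otimes\bar f)=(1\otimes f^*)C_e\xi$. Each has squared Hilbert–Schmidt norm $\dim S_j=2\mu_j$. Distinct edges at $j$ lead to inequivalent representations, so Schur's lemma gives
$$C_e'(C_{e'}')^*=\delta_{ee'}\,\frac{2\mu_j}{\nu_{i(e)}}\,1.$$
The vectors in (R) are the rows of the matrices $\sqrt{2\nu_{i(e)}}\,C_e'$. They are therefore orthogonal, with squared norm $4\mu_j=\beta\mu_j$. Lemma 5 completes the proof. ∎

## 6. Finite depth subfactors

We use the standard bimodule description of the principal graph; see [5]. Let $N\subset M$ have finite depth and integer index $d$.

Let $X_j$ ($j\in J$) represent the finitely many irreducible $N$–$N$ bimodules occurring in tensor powers of ${}_NL^2(M)_N$. Let $Z_i$ ($i\in I$) represent the irreducible $N$–$M$ bimodules occurring in the $X_j\otimes_NL^2(M)$. By Frobenius reciprocity,
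$$X_j\otimes_NL^2(M)\cong\bigoplus_iZ_i^{\oplus a_{ij}},\qquad {}_N(Z_i)_N\cong\bigoplus_jX_j^{\oplus a_{ij}}, \tag{7}$$
where $A=(a_{ij})$ is the matrix of the principal graph, which is connected. Let $t_j$ and $t_j'$ be the right and left $N$-dimensions of $X_j$. The *global index* is $D=\sum_jt_jt_j'$.

The inclusions of higher relative commutants need not satisfy (S). The next lemma supplies an inclusion that does.

**Lemma 8.** *There is a subfactor $Q\subset N$ such that $Q'\cap N\subset Q'\cap M$ is finite-dimensional with inclusion matrix $A$. With the restriction of $E_N$, it satisfies (S) and (T) with index $d$. Its vectors $\mu,\nu$ satisfy $|\mu|^2=D$ and $|\nu|^2\le D$.*

*Proof.* Let $z_i$ be the right $M$-dimension of $Z_i$, and let $z_i'$ be its left $N$-dimension. Taking dimensions in (7) gives
$$t=A^{\mathsf T}z,\qquad dz=At,\qquad dt'=A^{\mathsf T}z',\qquad z'=At'.$$
So $t$ and $t'$ are positive eigenvectors of $A^{\mathsf T}A$ with eigenvalue $d$. Both equal 1 at $L^2(N)$. By the Perron–Frobenius theorem this eigenvalue is simple. Hence $t=t'$, and $t$ is rational because $d$ is.

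Right dimension is multiplicative under tensor products. So each $t_j$ is an eigenvalue of an integer fusion matrix, and is therefore an integer. Put $\mu=t$. This is a primitive vector with $|\mu|^2=D$, and $n=A\mu$ satisfies $A^{\mathsf T}n=d\mu$. In the notation of (1),
$$z=n/d=\nu/\beta,\qquad z'=\alpha\nu.$$

The bimodule $Z_i\otimes_M\overline{Z_{i'}}$ is a direct sum of copies of the $X_j$. So its right dimension $z_iz_{i'}'=\alpha\nu_i\nu_{i'}/\beta$ is an integer for all $i,i'$. Since $\nu$ is primitive, $\beta$ divides $\alpha$. By (2), $|\nu|^2\le D$.

Let $Y=\bigoplus_jX_j^{\oplus\mu_j}$, which has right dimension $D$. Choose a projection $p\in N$ of trace $1/D$. Then $pY$ has right dimension 1, so we may identify it with $L^2(N)$ as a right $N$-module. The left action of $pNp$ becomes left multiplication by a unital subfactor $Q\subset N$. Likewise, $pY\otimes_NL^2(M)$ becomes ${}_QL^2(M)_M$.

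Under these identifications, $Q'\cap N\subset Q'\cap M$ is the inclusion of bimodule endomorphism algebras
$$\operatorname{End}(pY)\subset\operatorname{End}\big(pY\otimes_NL^2(M)\big).$$
Compression by $p$ on the left is a Morita equivalence, so it preserves irreducibility and multiplicities. By (7), this inclusion has matrix $A$ and dimension vectors $\mu$ and $n$. Thus (S) holds.

A minimal projection in the $i$-th summand of $Q'\cap M$ has range isomorphic to $pZ_i$. Its trace in $M$ is therefore $z_i/D=n_i/(dD)$. So the trace of $M$ restricts to the trace $\tau$ in (T). Finally, $E_N$ is $Q$-bimodular and preserves the trace. It therefore restricts to the $\tau$-preserving expectation of $Q'\cap M$ onto $Q'\cap N$. ∎

### Proof of Theorem 4

Any $d$ unitaries $W_t\in M$ with $E_N(W_t^*W_{t'})=\delta_{tt'}$ form a basis. Indeed, the projections $W_te_NW_t^*\in M_1$ are mutually orthogonal and each has trace $1/d$. So they sum to 1. Applying this identity to $x\in M\subset L^2(M)$ gives $x=\sum_tW_tE_N(W_t^*x)$.

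1. If $d\ge16D^4$, the inclusion of Lemma 8 has $\|A\|\ge4D^2\ge4|\mu|^2|\nu|^2$. Corollary 2 supplies $d$ orthonormal unitaries in $Q'\cap M$. By the observation above, they form a basis of $M$ over $N$.

2. We have $4\mu^*\nu^*\le4D$. For $k\ge4D$, Corollary 3 supplies $k^2d$ unitaries in $(Q'\cap M)\otimes\mathbb M_k$ that are orthonormal for $E_N\otimes\operatorname{tr}_k$. Since $[M\otimes\mathbb M_k:N]=k^2d$, the same observation applies.

3. We have ${}_NL^2(M_k)_N\cong L^2(M)^{\otimes_N(k+1)}$, and $L^2(M)$ contains $L^2(N)$. So $N\subset M_k$ generates the same bimodules $X_j$. It therefore has finite depth and global index $D$. Its index is $d^{k+1}$, so statement 1 applies. ∎
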